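\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\sech}{sech}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Sampling the weakest evidence is minimax optimal]{Sampling the weakest
evidence is minimax optimal for treatment choice with any number of subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An agent has a fixed sampling budget and must choose between two treatments
in each of $K$ groups. For groups with equal stakes, we find the exact minimax
regret policy in the diffusion regime, for every $K$ and with no restriction
on the means. The policy uses the Neyman allocation within groups, and always
recruits from the group whose cumulative treatment difference is closest to
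zero. It is optimal at every horizon, and its maximum regret has an explicit
formula. Once there are two groups, every minimax policy is adaptive. Relative
to the best non-adaptive trial, the sample size falls by 21\% with two groups,
and by 40\% with many. For unequal stakes, we show that 40\% is the largest
possible saving, and that a weighted version of the policy attains it when all
groups are small.
\end{abstract}
\maketitle

\section{Introduction}

One experiment often has to inform several decisions. A planner may assign
different treatments to $K$ subgroups \citep{manski}, and a firm may run $K$
A/B tests on one stream of users. In both cases there are $2K$ arms and a single
budget. In each period the agent chooses a group and a treatment, using all
past outcomes. At the end, she implements one treatment in each group. We ask
which policy minimizes maximum regret.

The case $K=1$ was solved by \citet{adu22a}, who showed that the Neyman
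allocation is minimax, so that adaptation is of no use. His proof rests on a
prior under which all sampling rules are equally good, and he left open what
happens with more than two arms. For $K\ge2$, non-adaptive designs are well
understood: they sample each group in proportion to the two-thirds power of its
weight \citep{mt,hu}. Adaptive designs have mainly been studied with known
control means, under the name of thresholding bandits
\citep{locatelli,tao,cheshire,ouhamma}. That literature gives rates and error
exponents, but no minimax policy. Exactly optimal fixed-horizon rules are known
in some Bayesian problems with drifts of known size, most recently in the
Brownian scanning problem \citep{doerks}. To our knowledge, no adaptive policy
has been shown to be exactly minimax for a fixed-budget experiment with more
than two arms and unrestricted means.

This paper gives such a policy, for every $K$. The agent uses the Neyman
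allocation inside each group, and keeps a score equal to the standardized
cumulative difference in outcomes. She always recruits from the group whose
score is closest to zero. There are no tuning parameters, and the budget need
not be known. The case $K=1$ is the theorem of \citet{adu22a}. As $K\to\infty$,
the saving over a non-adaptive trial tends to the 40\% that \citet{adu22b}
obtained from optimal stopping in a single comparison.

The proof has two halves. First, the policy is a Bayes response to a product of
two-point priors at every finite horizon. Index rules are classically optimal
under discounting \citep{karatzas,mandelbaum}. To handle a deadline, we invert
the Laplace transform of a value function of the product form introduced by
\citet{whittle}. Laplace transforms serve a similar purpose in \citet{jacka}.
Second, nature's best response is to make the effects equal in size across
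groups. This is the harder half, because a small effect in one group draws
observations away from the others. We prove it using an exact formula for the
regret at arbitrary means.

The exact result requires the groups to have equal stakes, as they do when they
have the same size and outcome variances. For unequal stakes we give bounds, and
a policy that is optimal in the limit of many small groups. We do not solve the
different problem of selecting one winner from three or more arms.

\section{Setup in the diffusion regime}

Treatment $a\in\{0,1\}$ in group $j\in\{1,\dots,K\}$ has unknown mean
$\mu_{aj}\in\mathbb R$ and known standard deviation $\sigma_{aj}>0$. The
experiment ends at time $T$. Let $q_{aj}(t)$ be the time spent on arm $(a,j)$
up to $t$, and $x_{aj}(t)$ its cumulative outcome.

A policy $\bm d$ specifies these processes on a filtered space
$(\mathcal F_t,\PP_0)$, together with an $\mathcal F_T$-measurable
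implementation rule $\pi^{\rm fs}\in\{0,1\}^K$. The $q_{aj}$ are adapted,
non-decreasing, start at zero and sum to $t$. Under $\PP_0$, the
$x_{aj}/\sigma_{aj}$ are orthogonal continuous martingales that start at zero
and have quadratic variations $q_{aj}$. The law under $\mu$ is given by
\begin{equation}\label{eq:LR}
\frac{d\PP_\mu}{d\PP_0}=\exp\sum_{a,j}
\frac{\mu_{aj}x_{aj}(T)-\frac12\mu_{aj}^2q_{aj}(T)}{\sigma_{aj}^2}.
\end{equation}
This definition includes the controlled diffusions of \citet{adu22a}. It also
includes policies that observe independent Brownian motions, one for each arm,
up to non-anticipating times $q_{aj}(t)$ \citep{mandelbaum}. A policy is
non-adaptive if the $q_{aj}(\cdot)$ are $\mathcal F_0$-measurable.

Group $j$ has welfare weight $w_j>0$. Define its standardized effect, stake,
sampling time and score by
\[
\theta_j=\frac{\mu_{1j}-\mu_{0j}}{\sigma_{1j}+\sigma_{0j}},\quad
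\omega_j=w_j(\sigma_{1j}+\sigma_{0j}),\quad
q_j=q_{1j}+q_{0j},\quad
X_j=\frac{x_{1j}}{\sigma_{1j}}-\frac{x_{0j}}{\sigma_{0j}}.
\]
Regret is the weighted loss in mean outcomes relative to the best treatments,
\[
R(\bm d,\mu)=\sum_j\omega_j|\theta_j|\,
\PP_\mu\big(\pi_j^{\rm fs}\ne\mathbb I\{\theta_j>0\}\big),
\]
and minimax regret is $V^*=\inf_{\bm d}\sup_\mu R(\bm d,\mu)$.

We need some facts about the time $\tau_\eta(b)$ at which a Brownian motion with
drift $\eta$ leaves $[-b,b]$. Its mean is $b\tanh(\eta b)/\eta$, and
\begin{equation}\label{eq:laplace}
\E e^{-\lambda\tau_\eta(b)}=\frac{\cosh\eta b}{\cosh\gamma b},
\qquad\gamma=\sqrt{\eta^2+2\lambda}.
\end{equation}
Euler's product for $\cosh$ gives the classical representation in law
\citep[see][]{bpy}
\begin{equation}\label{eq:series}
\tau_\eta(b)=\sum_{k\ge1}\frac{E_k}{r_k(\eta,b)},\qquad
r_k(\eta,b)=\frac{c_k}{b^2}+\frac{\eta^2}2,\qquad c_k=\frac{(2k-1)^2\pi^2}8,
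\end{equation}
where the $E_k$ are independent standard exponentials. Here $\sum c_k^{-1}=1$
and $\sum c_k^{-2}=2/3$.

We always realize $\tau_\eta(b)$ through \eqref{eq:series}, with the same
exponentials for all $\eta$ and $b$. A sum of independent exit times is then
continuous in $b$ and increases strictly from $0$ to $\infty$. Its \emph{level}
is the value of $b$ at which it equals $T$. Put $J=\tau_0(1)$, $\delta=4/\pi^2$
and $v(b)=b^2/(1+\delta b^2)$. For $\eta\in[0,1]$, termwise comparison shows
that
\begin{equation}\label{eq:sandwich}
v(b)J\le\tau_1(b)\le\tau_\eta(b)\le b^2J,\qquad
\frac{1}{r_k(\eta,b)v(b)}\ \text{ is non-decreasing in }b.
\end{equation}

\section{Minimax optimal policy in the diffusion regime}

In this section the stakes are equal, and we normalize them to one. As in
\citet{wald}, we look for a saddle point of the game in which nature picks a
prior and the agent picks a policy. We find it in four steps.

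\subsection*{1. The leveling policy and its regret}

Within group $j$, sample the treatments in the Neyman proportions
$\sigma_{aj}/(\sigma_{1j}+\sigma_{0j})$. Then $X_j(t)=Z_j(q_j(t))$, where the
$Z_j$ are independent Brownian motions with drifts $\theta_j$. Let
$M_j(s)=\max_{u\le s}|Z_j(u)|$, and let $H_j$ be its right-continuous inverse.
The $H_j$ are independent, strictly increasing and have no fixed
discontinuities, so they have no common jumps. Hence for each $t$ there is a
unique vector $q(t)$ with
\begin{equation}\label{eq:level}
\sum_jq_j(t)=t,\qquad M_1(q_1(t))=\dots=M_K(q_K(t)).
\end{equation}
This allocation is non-anticipating. Indeed, for fixed $s$, almost surely
$q(t)\le s$ if and only if $t\le s_j+\sum_{i\ne j}H_i(M_j(s_j))$, where $j$
minimizes $M_j(s_j)$.

At almost every $t$, one group is in an excursion of $|Z_j|$ below $M_j$. It is
the only group being sampled, and the others wait at the common value in
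\eqref{eq:level}. So the agent always samples the group with the smallest
$|X_j|$. At the end she sets $\pi_j^{\rm fs}=\mathbb I\{X_j(T)\ge0\}$. We call
this the \emph{leveling policy}, $\bm d^*$. Ties $X_j(T)=0$ have probability
zero, since the times at which $X_j=0$ form a null set and $X_j(t)/\sqrt t$ has
the same law for all $t$ under $\PP_0$.

\begin{lem}\label{lem:risk}
Let $S(b)$ be a sum of $K$ independent exit times with drifts
$\theta_1,\dots,\theta_K$, and let $\tau_{\theta_j}(b)$ be one more independent
exit time. Then $R(\bm d^*,\mu)$ equals
\begin{equation}\label{eq:risk}
R(\theta):=\frac12\sum_j\theta_j^2\int_0^\infty\sech^2(\theta_jb)\,
\PP\big(S(b)+\tau_{\theta_j}(b)>T\big)\,db .
\end{equation}
\end{lem}

\begin{proof}
Changing the sign of $Z_j$ does not affect the allocation, so we may take
$\eta:=\theta_j>0$. Let $\E'$ denote expectation when the drift of $Z_j$ is set
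to zero and the other drifts are unchanged. Let $\ell$ be the local time of
$Z_j$ at zero. A change of measure, symmetry and Tanaka's formula give
\[
\PP_\mu(X_j(T)<0)=\tfrac12\E'e^{-\eta|X_j(T)|-\eta^2q_j(T)/2}
=\tfrac12-\tfrac\eta2\,\Lambda([0,T]),
\]
where $\Lambda(dt)=\E'[e^{-\eta^2q_j(t)/2}\,d\ell(q_j(t))]$. A zero of $Z_j$ at
time $s>0$ is observed at calendar time $s+\sum_{i\ne j}H_i(M_j(s))$. Also,
\[
\E'\int_0^{H_j(b)}e^{-\gamma^2s/2}\,d\ell(s)=\frac{\tanh\gamma b}{\gamma},
\]
by Tanaka's formula applied to $e^{-\gamma^2s/2}\sinh\gamma(b-|Z_j(s)|)$. Take
$\gamma^2=\eta^2+2\lambda$. By independence of the groups,
\begin{equation}\label{eq:Lambda}
\int_0^\infty e^{-\lambda t}\Lambda(dt)
=\int_0^\infty\sech^2(\gamma b)\prod_{i\ne j}\E e^{-\lambda\tau_{\theta_i}(b)}\,db .
\end{equation}
By \eqref{eq:laplace},
$\sech^2(\gamma b)=\sech^2(\eta b)(\E e^{-\lambda\tau_\eta(b)})^2$. Therefore
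\[
\Lambda([0,T])=\int_0^\infty\sech^2(\eta b)\,\PP(S(b)+\tau_\eta(b)\le T)\,db.
\]
The claim follows because $\eta\int_0^\infty\sech^2(\eta b)\,db=1$.
\end{proof}

\subsection*{2. The agent's best response}

For $\Delta>0$, let $\Pi_\Delta$ be the prior under which the groups are
independent and $(\mu_{1j},\mu_{0j})=\pm\Delta(\sigma_{1j},-\sigma_{0j})$ with
equal probabilities. Each factor is an indifference prior of \citet{adu22a}.

\begin{lem}\label{lem:bayes}
Every policy has Bayes regret at least $R(\Delta,\dots,\Delta)$ under
$\Pi_\Delta$. Equality requires that, almost surely, $dq_j$ is carried by the
times at which $|X_j|=\min_i|X_i|$, for every $j$.
\end{lem}

\begin{proof}
On the support of $\Pi_\Delta$, the likelihood \eqref{eq:LR} is
$\exp(\sum_j\theta_jX_j(T)-\Delta^2T/2)$. So the best implementation rule uses
the sign of $X_j(T)$, and its Bayes regret is
\begin{equation}\label{eq:bayes}
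\frac\Delta2\Big(K-\E\sum_i\tanh\Delta|X_i(T)|\Big).
\end{equation}
Under the marginal law, the processes $X_j-\int\Delta\tanh(\Delta X_j)\,dq_j$
are orthogonal martingales with quadratic variations $q_j$. Write
$\mathcal L_j=\frac12\partial_j^2+\Delta\tanh(\Delta y_j)\partial_j$ for the
corresponding generator.

Fix $\lambda$ with real part one, and put $\gamma=\sqrt{\Delta^2+2\lambda}$. For
$u\ge0$ define
\[
\phi(u,b)=\frac{\cosh\Delta b\,\cosh\gamma u}{\cosh\Delta u\,\cosh\gamma b}
\ \text{ if }u<b,\qquad\phi(u,b)=1\ \text{ otherwise}.
\]
This is the Laplace transform of the time that the diffusion with generator
$\mathcal L_j$ takes to leave $(-b,b)$ from $u$. For $y\in\mathbb R^K$, let
$\nu(b)=\#\{i:|y_i|<b\}$ and
\[
F(b)=\sech^2(\Delta b)\,\phi(0,b)\prod_i\phi(|y_i|,b)
=\sech^2(\Delta b)\,\E e^{-\lambda\Xi(y,b)}.
\]
Here $\Xi(y,b)$ is a sum of $K+1$ independent exit times, started from
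$0,y_1,\dots,y_K$. The transform of our candidate value function is
\[
\hat G(y)=\sum_i\tanh\Delta|y_i|+\Delta\int_0^\infty\nu(b)F(b)\,db .
\]

Let $\alpha(u)=\gamma\tanh\gamma u-\Delta\tanh\Delta u$. For $y_j\ge0$,
\[
\partial_j\hat G=\Delta\Big(\sech^2\Delta y_j-F(y_j)
+\alpha(y_j)\int_{y_j}^\infty\nu F\,db\Big).
\]
This is continuous and vanishes at $y_j=0$. Differentiate again at a point where
$y_j$ differs from the other $|y_i|$. The second term in brackets contributes
$(2\Delta\tanh\Delta y_j+(\nu(y_j)+1)\alpha)F(y_j)$. The third contributes
$(\alpha'+\alpha^2)\int_{y_j}^\infty\nu F-(\nu(y_j)+1)\alpha F(y_j)$. The terms
containing $\nu(y_j)$ cancel, so $\partial_j^2\hat G$ is continuous everywhere.
Since $\frac12(\alpha'+\alpha^2)+\Delta\tanh(\Delta y_j)\alpha=\lambda$ and
$\mathcal L_j\tanh\Delta y_j=0$, we obtain
\begin{equation}\label{eq:hjb}
(\mathcal L_j-\lambda)\hat G
=-\lambda\Big(\sum_i\tanh\Delta|y_i|+\Delta\int_0^{|y_j|}\nu F\,db\Big).
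\end{equation}
Moreover $\hat G$, $\partial_j\hat G$ and $\partial_j^2\hat G$ are
$O(|\lambda|)$, uniformly in $y$.

Now let $\rho$ be a smooth distribution function with $\rho(0)=0$ and
$\rho(\varepsilon)=1$, where $\varepsilon<T$, and set
\[
G(y,t)=\rho(t)\sum_i\tanh\Delta|y_i|
+\Delta\int_0^\infty\nu(b)\sech^2(\Delta b)\,\E\rho(t-\Xi(y,b))\,db .
\]
Its Laplace transform in $t$ is $\hat\rho(\lambda)\hat G(y)$, and $\hat\rho$
decays faster than any power on the line $\operatorname{Re}\lambda=1$. By
inversion, $G$ is $C^1$, the $\partial_j^2G$ are continuous, and all these
derivatives are bounded for $t\le T$. Equation \eqref{eq:hjb} becomes
\begin{gather*}
(\mathcal L_j-\partial_t)G=-\rho'(t)\sum_i\tanh\Delta|y_i|-D_j(y,t),\\
D_j(y,t):=\Delta\int_0^{|y_j|}\nu(b)\sech^2(\Delta b)\,\E\rho'(t-\Xi(y,b))\,db\ \ge0 .
\end{gather*}
The scores are orthogonal, so It\^o's formula involves no mixed derivatives, and
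it applies to $G(X(t),T-t)$ by mollification. Since $G(\cdot,0)=0$, it gives
\[
\int_0^T\rho'(T-t)\,\E\sum_i\tanh\Delta|X_i(t)|\,dt
+\E\sum_j\int_0^TD_j(X(t),T-t)\,dq_j(t)=G(0,T).
\]
Letting $\varepsilon\to0$ yields
\[
\E\sum_i\tanh\Delta|X_i(T)|\le K\Delta\int_0^\infty\sech^2(\Delta b)\,
\PP(\Xi(0,b)\le T)\,db.
\]
As $\Xi(0,b)$ is a sum of $K+1$ copies of $\tau_\Delta(b)$, the first claim
follows from \eqref{eq:bayes} and \eqref{eq:risk}.

Finally, $\Xi(y,b)$ has a continuous density that is positive on $(0,\infty)$.
So $\liminf_{\varepsilon\to0}D_j(y,t)>0$ whenever $t>0$ and
$|y_j|>\min_i|y_i|$. The second claim follows from Fatou's lemma.
\end{proof}

\subsection*{3. Nature's best response}

We now show that $R(\theta)$ is largest when all the $|\theta_j|$ are equal. The
argument needs three estimates on levels. Define
\[
h(b)=1-\tanh b-b\sech^2b,\qquad p(b)=1.3\,b+0.0825\,b^3(1+\delta b^2).
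\]
Note that $-h'(b)=2\sech^2b\,(1-b\tanh b)$ is positive for $b<b_*\approx1.1997$
and negative for $b>b_*$. Also $(b\tanh b)''=-h'(b)$, so $|h'|$ is log-concave
on each side of $b_*$. We write $\Phi$ for the standard normal distribution
function.

\begin{lem}\label{lem:levels}
Let $m\ge3$ and $T=4m/9$. Let $B$ be the level of a sum of $m$ independent exit
times with drifts in $[0,1]$. Then
\[
\text{(i)}\ \ \E B^{-2}\le9/4,\qquad
\text{(ii)}\ \ \E h(B)<0,\qquad
\text{(iii)}\ \ \E p(B)<1.256 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:sandwich}, $v(B)\bar J\le4/9\le B^2\bar J$, where $\bar J$ is an
average of $m$ independent copies of $J$. This gives (i). By Jensen's
inequality, $\E\bar J^{-1}$ is largest at $m=3$. There it equals
$3\int_0^\infty z\sech^3z\,dz=3(\mathsf G-\frac12)$, where
$\mathsf G=0.91596\ldots$ is Catalan's constant. Hence $\E v(B)\le0.5547$.

For the upper tail, \eqref{eq:laplace} and Markov's inequality give
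$\PP(B>b)\le e^{\lambda T}(\cosh b/\cosh\gamma b)^m$ with $\gamma^2=1+2\lambda$.
Choose $\gamma=9b/4$. For $b\ge1$ the bound is at most the $m$th power of
$(1+e^{-2b})e^{-\frac98(b-4/9)^2}<1$, so
\begin{equation}\label{eq:tail}
\PP(B>b)\le(1+e^{-2b})^3\,e^{-\frac{27}8(b-4/9)^2},\qquad b\ge1 .
\end{equation}

(ii) Let $f(b)=h(b)-0.12/b^2$. Since $-b^3h'(b)$ is log-concave on $(0,b_*)$,
$f$ has at most one interior local maximum there. It lies in $[2/3,0.67]$ and
has value $-0.2930\ldots$, while $f(1.1)=-0.2947\ldots$. For $b\ge1.1$ we have
$f'\le0.148+0.24/1.1^3<1/3$, because the maximum of $h'$, near $b=1.72$, is
below $0.148$. Hence $f(b)\le-0.292+\frac13(b-1.1)^+$ for all $b>0$. By
\eqref{eq:tail},
\[
\E(B-1.1)^+\le(1+e^{-2.2})^3\sqrt{8\pi/27}\;\Phi(-1.703)<0.059 .
\]
With (i), this gives $\E h(B)\le0.27-0.292+0.02<0$.

(iii) Now let $f=p-1.55v$. On $[0,1]$, $f'$ is convex, so $f$ has at most one
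interior local maximum. It lies in $[0.58,0.6]$ and has value $0.3134\ldots$,
while $f(1)=0.3129\ldots$. Thus $f\le0.315$ on $[0,1]$. For $u\ge0$, the bound
$v''\ge-1/2$ gives
\[
f'(1+u)\le0.145+1.939u+1.251u^2+0.669u^3+0.168u^4\le0.4e^{3u}.
\]
The last step follows from the exponential series, as $0.255-0.739u+0.549u^2$
has no real root. By \eqref{eq:tail},
\[
\E f(B)\le0.315+0.4(1+e^{-2})^3e^{-1}\sqrt{8\pi/27}\;\Phi(-1/\sqrt{12})<0.3954 .
\]
So $\E p(B)<1.55\times0.5547+0.3954<1.256$.
\end{proof}

\begin{lem}\label{lem:nature}
The supremum of $R(\theta)$ over $\mathbb R^K$ is attained at a point
$(\Delta^*,\dots,\Delta^*)$ with $\Delta^*>0$.
\end{lem}

\begin{proof}
For $K=1$, $R(\theta)=|\theta|\Phi(-|\theta|\sqrt T)$ and the claim is clear.
Let $K\ge2$ and $m=K+1$. As $R$ is even in each coordinate, we take
$\theta\ge0$. By Brownian scaling, multiplying $\theta$ by $c$ and dividing $T$
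by $c^2$ multiplies $R$ by $c$. So we may assume $T=4m/9$.

\smallskip
\emph{(a) The gradient.} Holding $\theta$, and thus $S$, fixed, define
\begin{align*}
A(\eta)&=\eta^2\int_0^\infty\sech^2(\eta b)\,\PP(S(b)+\tau_\eta(b)\le T)\,db,\\
I(\eta)&=\sum_i\theta_i^2\int_0^\infty\sech^2(\theta_ib)\sum_k\frac\eta{r_k}\,
\E\big[e^{-r_kU_i(b)};\,U_i(b)\ge0\big]\,db\ \ge0,
\end{align*}
where $r_k=r_k(\eta,b)$ and $U_i(b)=T-S(b)-\tau_{\theta_i}(b)$. By
\eqref{eq:risk}, $2R=\sum_i(\theta_i-A(\theta_i))$. Suppose a sum $Y$ of
independent exponentials has a term of rate $r$. Taking Laplace transforms shows
that $\partial_r\PP(Y\le T)=r^{-1}\E[e^{-r(T-Y)};Y\le T]$. Applying this to
\eqref{eq:series} gives
\begin{equation}\label{eq:grad}
2\,\partial_jR(\theta)=1-A'(\theta_j)-I(\theta_j).
\end{equation}
The term $I$ accounts for the dependence of $S$ on $\theta_j$. Differentiation
under the integrals, here and below, is justified by $\sum_kr_k^{-1}\le b^2$ and
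the Gaussian decay of $\PP(S(b)\le T)$ in $b$. The functions $A$ and $I$ are the
same for all $j$.

\smallskip
\emph{(b) If $\theta_j=\max_i\theta_i\ge1$, then $\partial_jR(\theta)<0$.}
Rescale so that $\theta_j=1$. The horizon becomes some $T'\ge T$. Let
$Q(b,t)=\PP(S(b)+\tau_1(b)>t)$. We have
$\eta-A(\eta)=\eta^2\int\sech^2(\eta b)\PP(S(b)+\tau_\eta(b)>T')\,db$, and the
probability decreases in $\eta$. So by \eqref{eq:grad},
\[
2\,\partial_jR\le\int_0^\infty-h'(b)\,Q(b,T')\,db .
\]
When $T'=T$, the right side is $\E h(B)$ for the level $B$ of $S+\tau_1$. This
is negative by Lemma \ref{lem:levels}(ii).

For $T'>T$ we use the hazard rate order. It is preserved by sums of independent
variables with increasing hazard rates \citep[Theorem 1.B.4]{ss}, and by limits.
Each term of \eqref{eq:series} increases with $b$ in this order, so
$Q(b,T')/Q(b,T)$ is non-decreasing in $b$. Since $-h'$ changes sign only at
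$b_*$, from positive to negative,
\[
\int_0^\infty-h'(b)Q(b,T')\,db
\le\frac{Q(b_*,T')}{Q(b_*,T)}\int_0^\infty-h'(b)Q(b,T)\,db<0 .
\]

\smallskip
In (c) and (d), let $\theta\in[0,1]^K$ and $\eta\in(0,1]$. Let $\bar B$ be the
level of a sum of $m$ exit times with drift one. By \eqref{eq:sandwich}, it
stochastically dominates the level of any sum of $m$ exit times with drifts in
$[0,1]$.

\smallskip
\emph{(c) $A''(\eta)\ge1.263-1.3\,\E\bar B$.} By \eqref{eq:laplace}, the law of
$\tau_\eta(b)$ has density $\cosh(\eta b)e^{-\eta^2s/2}$ with respect to that of
$b^2J$, and $\sech\eta b=\E e^{-\eta^2b^2J/2}$. Let $J,J'$ be independent of each
other and of $S$, with the same law. Put $L=J+J'$, and let $B$ be the level of
$S(b)+b^2J$. Then $A(\eta)=\eta^2\,\E\int_0^Be^{-\eta^2b^2L/2}\,db$, and so
\[
A''(\eta)=\E\big[Bf(\eta^2B^2L)\big],\qquad f(u):=(2-u)e^{-u/2}.
\]
The function $f$ decreases to its minimum at $u=4$. Hence
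$A''(\eta)\ge\E[L^{-1/2}\psi(B\sqrt L)]$, where $\psi(z)=zf(\min\{z^2,4\})$.

The function $\psi$ is concave up to $z\approx1.276$ and convex afterwards. Its
chords, and its tangent at $1.6$, show that it is at least
\[
1.82z,\qquad0.21+1.12z,\qquad0.77,\qquad1.639-1.181z
\]
on $(0,0.3]$, $[0.3,0.5]$, $[0.5,0.7]$ and $[0.7,\infty)$, respectively. On each
piece, the inequality $cz+0.35/z\ge2\sqrt{0.35c}$ gives
\[
\psi(z)\ge2.04-1.3z-0.35/z .
\]
From $\E e^{-\lambda L}=\sech^2\sqrt{2\lambda}$ we get
$\E L^{-1/2}=\sqrt{2/\pi}$ and $\E L^{-1}=\ln2$. Next, $1/B$ increases in $J$ and
does not involve $J'$, while $1/L$ decreases in $J$ and does not involve $S$. So
Chebyshev's covariance inequality and Lemma \ref{lem:levels}(i) give
$\E[1/(BL)]\le\frac32\ln2$. The claim follows because
$2.04\sqrt{2/\pi}-0.525\ln2>1.263$.

\smallskip
\emph{(d) $-I'(\eta)\le0.0825\,\E[\bar B^3(1+\delta\bar B^2)]$.} Let $f_{i,b}$ be
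the density of $S(b)+\tau_{\theta_i}(b)$, and put
$\xi_k=\xi_k(b)=\eta^2/r_k\in(0,2)$. Differentiating $I$ and substituting
$U_i=s/r_k$ gives
\[
-I'(\eta)=\sum_{i,k}\int_0^\infty\!e^{-s}\!\int_0^\infty
\theta_i^2\sech^2(\theta_ib)\,\frac{\xi_k(1+s)-1}{r_k^2}\,
f_{i,b}\Big(T-\frac s{r_k}\Big)\,db\,ds .
\]
Fix $i,k,s$. Let $B^*$ be the level of $W(b)=S(b)+\tau_{\theta_i}(b)+s/r_k$. By
\eqref{eq:sandwich}, $W/v$ is non-decreasing, so for $b'>b$,
\[
\PP(b\le B^*<b')\ge\PP\big(Tv(b)/v(b')<W(b)\le T\big).
\]
Divide by $b'-b$ and let $b'\downarrow b$. This shows that, as measures,
\[
f_{i,b}(T-s/r_k)\,db\le\frac{b(1+\delta b^2)}{2T}\,\PP(B^*\in db).
\]
Also $\theta_i^2\sech^2(\theta_ib)\le0.44/b^2$ and
$r_k^{-1}=b^2(1-\xi_k/2)/c_k$. So the inner integral is at most
$0.22\,T^{-1}c_k^{-2}\,\E\chi(B^*)$, where
\[
\chi(b)=b^3(1+\delta b^2)(1-\xi_k/2)^2\big(\xi_k(1+s)-1\big)^+ .
\]
This function is non-decreasing in $b$, because $\xi_k$ is increasing and
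$(1-\xi_k/2)^{-1}=1+\eta^2b^2/(2c_k)$ with $\eta^2/(2c_k)\le\delta$. We may
therefore replace $B^*$ by the stochastically larger $\bar B$, which does not
depend on $s$.

Now integrate over $s$. The quantity
$(1-\xi/2)^2\int_0^\infty e^{-s}(\xi(1+s)-1)^+ds$ equals
$(1-\xi/2)^2\xi e^{1-1/\xi}$ for $\xi\le1$, and $(1-\xi/2)^2(2\xi-1)$ for
$1\le\xi<2$. Its maximum is $1/4$, at $\xi=1$. Summing over $i$ and $k$, and
using $K/T<9/4$, we get the constant
$0.22\times\frac94\times\frac23\times\frac14=0.0825$.

\smallskip
\emph{(e) Conclusion.} By (c), (d) and Lemma \ref{lem:levels}(iii),
\[
A''(\eta)+I'(\eta)\ge1.263-\E p(\bar B)>0 .
\]
So \eqref{eq:grad} shows that, on $[0,1]^K$, $\theta_i<\theta_j$ implies
$\partial_iR>\partial_jR$. Let $\theta$ maximize $R$ over $[0,C]^K$, for any
$C\ge1$. By (b), $\theta\in[0,1)^K$. If $\theta_i<\theta_j$, then
$\partial_jR=0$ and hence $\partial_iR>0$, a contradiction. So all coordinates
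are equal, and they are positive because $R(0)=0$. The maximum does not depend
on $C$, so it is global.
\end{proof}

\subsection*{4. The value of the game}

By Lemmas \ref{lem:risk}, \ref{lem:bayes} and \ref{lem:nature}, every policy
$\bm d$ satisfies
\[
\sup_\mu R(\bm d,\mu)\ge\int R(\bm d,\mu)\,d\Pi_{\Delta^*}
\ge R(\Delta^*,\dots,\Delta^*)=\sup_\mu R(\bm d^*,\mu).
\]
So $(\bm d^*,\Pi_{\Delta^*})$ is a saddle point. To compute its value, let $N$ be
the random variable on $\{0,1,2,\dots\}$ with
\begin{equation}\label{eq:N}
\E z^{2N}=\int_0^\infty\frac{\cosh^{K-1}(zu)}{\cosh^{K+1}u}\,du,\qquad|z|\le1 .
\end{equation}
This defines a distribution, since the right side has non-negative Taylor
coefficients and equals one at $z=1$. When all drifts equal $\Delta$,
\eqref{eq:Lambda} says that $\Delta\Lambda$ has Laplace transform
$\E(\Delta/\gamma)^{2N+1}$. That is the transform of $\chi^2_{2N+1}/\Delta^2$.
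So the error probability in each group is
$\frac12\PP(\chi^2_{2N+1}>\Delta^2T)$. We have proved the following.

\begin{thm}\label{thm:main}
Suppose $\omega_j=\omega$ for all $j$. For every $K\ge1$ and $T>0$, the leveling
policy $\bm d^*$ is minimax optimal, and
\[
V^*=\kappa_K\,\frac{\omega K^{3/2}}{\sqrt T},\qquad
\kappa_K=\frac1{2\sqrt K}\max_{\zeta>0}\,\zeta\,\PP\big(\chi^2_{2N+1}>\zeta^2\big),
\]
with $N$ as in \eqref{eq:N}. If $\zeta_K$ attains the maximum, then
$\Pi_{\zeta_K/\sqrt T}$ is a least favorable prior. Every minimax policy samples
only from groups with the smallest $|X_j|$.
\end{thm}

\subsection*{Discussion of the minimax policy}

The policy does not involve $T$, so it is minimax at all horizons at once. It
ranks groups by the sample size times the estimated effect. The rule of
\citet{locatelli}, by contrast, uses the square root of the sample size. The
proof uses the data only through the scores. It therefore also solves the
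Gaussian thresholding bandit with equal variances and gap-weighted errors, where
$\mu_{0j}$ is known and $X_j=(x_{1j}-\mu_{0j}q_j)/\sigma_{1j}$.

The least favorable prior leaves the agent indifferent between treatments within
a group, but not between groups. A trial that divides the budget equally and uses
the Neyman allocation has maximum regret $\kappa_1\omega K^{3/2}/\sqrt T$. For
$K\ge2$ it violates the last condition of Theorem \ref{thm:main}, so
$\kappa_K<\kappa_1$. The next section shows that no non-adaptive policy does
better than this trial. Thus $(\kappa_K/\kappa_1)^2$ is the fraction of the
sample that the adaptive agent needs for the same guarantee. Numerical
evaluation of the formula gives:
\begin{center}
\begin{tabular}{l|cccc}
$K$&1&2&3&$\infty$\\\hline
$\kappa_K$&0.1700&0.1513&0.1447&0.1314\\
$(\kappa_K/\kappa_1)^2$&1&0.792&0.725&0.598
\end{tabular}
\end{center}
Two groups already yield half of the largest possible saving.

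\section{Unequal stakes}

For general stakes, define
\[
\Omega=\Big(\sum_j\omega_j^{2/3}\Big)^{3/2},\qquad p_j=(\omega_j/\Omega)^{2/3},
\]
so that the $p_j$ sum to one. The \emph{weighted leveling policy} $\bm d^{w}$
equalizes $M_j/\sqrt{p_j}$ in \eqref{eq:level}. That is, it samples the group
with the smallest $|X_j|/\omega_j^{1/3}$. Let
\[
g(y)=\frac{y(1-\tanh y)}2,\qquad u(y)=\frac{\tanh y}y,\qquad
\kappa_\infty=\max_{y>0}g(y)\sqrt{u(y)} .
\]
The maximizer $y^*\approx0.589$ also governs the minimax stopping problem of
\citet{adu22b}. Part (i) below is essentially the known two-thirds rule, and is
included for comparison.

\begin{thm}\label{thm:unequal}
For any stakes:

(i) Minimax regret over non-adaptive policies is $\kappa_1\Omega/\sqrt T$.

(ii) $\kappa_\infty\Omega/\sqrt T\le V^*\le\kappa_1\Omega/\sqrt T$.

(iii) $\sup_\mu R(\bm d^w,\mu)=(\kappa_\infty+o(1))\,\Omega/\sqrt T$ as
$\max_jp_j\to0$.
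\end{thm}

\begin{proof}
By scaling, take $T=1$. Consider the product prior of Section 3, with $\Delta$
replaced by $\Delta_j=\Delta/\sqrt{p_j}$ in group $j$. Then
$\omega_j\Delta_j=\Omega\Delta p_j$.

(i) A non-adaptive policy has Bayes regret at least
$\Omega\Delta\sum_jp_j\E\Phi(-\Delta\sqrt{q_j/p_j})$. By convexity this is at
least $\Omega\Delta\Phi(-\Delta)$, which is $\kappa_1\Omega$ for the best
$\Delta$. The Neyman allocation with $q_j=p_j$ has maximum regret
$\kappa_1\Omega$.

(ii) The upper bound follows from (i). Put $Y_j=\Delta_j|X_j(1)|$. As in
\eqref{eq:bayes}, any policy has Bayes regret at least
$\Omega\Delta\sum_jp_j\E(1-\tanh Y_j)/2$. It\^o's formula gives
$\E[Y_j\tanh Y_j]=\Delta_j^2\,\E q_j(1)$, so
$\sum_jp_j\E[Y_j\tanh Y_j]=\Delta^2$. Now $1-\tanh y$ is a convex function of
$y\tanh y$, because its slope $-1/(y+\sinh y\cosh y)$ is increasing. Take
$\Delta^2=y^*\tanh y^*$. Jensen's inequality gives the lower bound
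$\Omega\Delta(1-\tanh y^*)/2=\kappa_\infty\Omega$.

(iii) We first show that, for all $y_j\ge0$,
\begin{equation}\label{eq:mix}
\Big(\sum_jp_jg(y_j)\Big)\Big(\sum_jp_ju(y_j)\Big)^{1/2}\le\kappa_\infty .
\end{equation}
Let $c=g(y^*)/(2u(y^*))$, so that $y^*$ is a critical point of $g+cu$. The
derivative $h/2+cu'$ is negative for $y\ge0.64$, where $h<0$. It is decreasing on
$[0,0.64]$, where $h$ decreases and $u(y)=\int_0^1\sech^2(sy)\,ds$ is concave.
Hence $g+cu\le\frac32g(y^*)$ everywhere. Averaging and applying the
arithmetic--geometric mean inequality gives \eqref{eq:mix}.

Put $\eta_j=|\theta_j|\sqrt{p_j}$. The proof of Lemma \ref{lem:risk}, with
threshold $b\sqrt{p_j}$ for group $j$, gives
\[
R(\bm d^w,\mu)=\Omega\sum_jp_j\,\E\big[g(\eta_jB_j)/B_j\big].
\]
Here $B_j$ is the level of $\sum_ip_i\tau_{\eta_i}(b)+p_j\tau'_{\eta_j}(b)$, and
$\tau'$ is an independent exit time. The first sum has mean
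$\bar\tau(b)=b^2\sum_ip_iu(\eta_ib)$. Note that $\bar\tau(b)/b$ increases and
$\bar\tau(b)/b^2$ decreases.

Fix $\varepsilon\in(0,1)$. Let $b_0=\min\{2,\bar\tau^{-1}(1)\}$ and
$b=(1-\varepsilon)b_0$. At this $b$, the sum defining $B_j$ has mean at most
$1-\varepsilon+4p_j$ and variance $O(\max_ip_i)$. So $\PP(B_j<b)\to0$, uniformly
in $j$ and $\mu$. Also $g<0.14$, $\E B_j^{-2}\le2$, and $g(\eta b)/b$ decreases
in $b$. By the Cauchy--Schwarz inequality,
\[
R(\bm d^w,\mu)/\Omega\le b^{-1}\sum_jp_jg(\eta_jb)+o(1).
\]
If $b_0=2$, the first term is at most $0.07/(1-\varepsilon)$. Otherwise
$\bar\tau(b)\ge(1-\varepsilon)^2$, and \eqref{eq:mix} bounds it by
$\kappa_\infty/(1-\varepsilon)$. Let $\varepsilon\to0$, and use (ii) for the
reverse inequality.
\end{proof}

In particular $\kappa_K\to\kappa_\infty$, which justifies the last column of the
table. Whatever the stakes, adaptation cannot save more than a fraction
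$1-(\kappa_\infty/\kappa_1)^2\approx0.402$ of the sample.

\section{Local asymptotics}

Suppose now that the agent draws $n$ observations, one per period, and that the
stakes are equal. Let $\mathcal P_n$ be the class of models in which the outcomes
from arm $(a,j)$ are i.i.d.\ with variance $\sigma_{aj}^2$, mean in
$[-C/\sqrt n,C/\sqrt n]$ and third absolute central moment at most $C$. The
constant $C$ is large enough that $\mathcal P_n$ contains the Gaussian models
with means $\pm\zeta_K\sigma_{aj}/\sqrt n$. Write $V_n(\bm d,P)$ for $\sqrt n$
times the regret of $\bm d$ in model $P$.

Let $x_{aj}$ be $n^{-1/2}$ times the sum of the outcomes from arm $(a,j)$, and
define $X_j$ as before. The policy $\bm d_n^*$ recruits from a group in which the
running maximum of $|X_j|$ is smallest. Within that group, it assigns a treatment
for which the count divided by $\sigma_{aj}$ is smallest. It implements
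$\mathbb I\{X_j\ge0\}$.

\begin{thm}\label{thm:local}
Let $V^*$ be as in Theorem \ref{thm:main} with $T=1$. Then
\[
\inf_{\bm d}\sup_{P\in\mathcal P_n}V_n(\bm d,P)\ge V^*\ \text{ for every }n,
\qquad
\lim_{n\to\infty}\sup_{P\in\mathcal P_n}V_n(\bm d_n^*,P)=V^* .
\]
\end{thm}

\begin{proof}
With Gaussian outcomes, a discrete policy is a policy in the sense of Section 2
that observes one arm for time $1/n$ in each period. The lower bound therefore
follows from Lemma \ref{lem:bayes}.

For the upper bound, take any $P_n\in\mathcal P_n$, and pass to a subsequence
along which the means, multiplied by $\sqrt n$, converge to some $\mu$. By the
functional central limit theorem, the scores, each run on its own group's clock,
converge jointly to the Brownian motions $Z_j$. By Skorokhod's representation we
may take the convergence to be almost sure and uniform on $[0,1]$. A group is
sampled only when its running maximum is smallest. So the running maxima differ
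by at most the largest increment, which tends to zero. Every limit point of the
final sampling fractions thus solves \eqref{eq:level} at $t=1$, and that solution
is unique. The final scores therefore converge to the $X_j(1)$, which are almost
surely non-zero. Hence $V_n(\bm d_n^*,P_n)\to R(\bm d^*,\mu)\le V^*$.
\end{proof}

The $\sigma_{aj}$ may be replaced by estimates from a pilot of growing size
$o(n)$ on each arm. These estimates are uniformly consistent on $\mathcal P_n$,
so the limits $Z_j$ and the proof are unchanged.

\section{Conclusion}

When several two-arm comparisons with equal stakes share a budget, the minimax
regret experiment has a simple exact form: use the Neyman allocation within each
comparison, and give the next observation to the comparison with the weakest
evidence. Adaptation has no value with one comparison, and is necessary with two
or more. The exact policy for a finite number of groups with unequal stakes
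remains open. So does the exact policy for choosing one winner among three or
more arms, where the arms must be compared against an unknown common level.

\end{document}
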